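# Spectral representation and exact tails of affine processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the exponential moments of an affine diffusion explode and what this implies for its tails. For any affine diffusion on a closed convex state space, any linear functional $Y$ of $X_T$ and almost every maturity $T$ with finite critical moment $u^*$, the cumulant function has a simple pole and a logarithmic term at $u^*$, and
$$\mathbb P^x(Y>y)\sim C\,y^{\gamma/2-3/4}e^{-u^*y+2\sqrt{Ay}}$$
for every interior starting point. On polyhedral state spaces and for nondegenerate Wishart models this holds at all maturities. In general, exceptional maturities do occur. The proof rests on a spectral representation which also allows jumps: if these are completely monotone, then every linear functional of an affine process is infinitely divisible with completely monotone Lévy density.

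## 1. Introduction

This article studies the moment generating function of an affine process at and beyond the boundary of its domain. Let $X$ be an affine process on a convex set $D\subset\mathbb R^d$, let $\theta$ be an affine function, and put
$$Y=\theta(X_T),\qquad \kappa(u)=\log\mathbb E^x[e^{uY}],\qquad u^*=\sup\{u:\kappa(u)<\infty\}.$$
Keller-Ressel and Mayerhofer (2015) proved that $\kappa(u)$ is finite exactly when a generalized Riccati equation can be solved up to time $T$. This locates the critical moment $u^*$. However, $u^*$ only determines the upper limit of $y^{-1}\log\mathbb P^x(Y>y)$ and, by Lee (2004), an upper limit for the slope of implied variance. Actual tail probabilities and option prices depend on the singularity of $\kappa$ at $u^*$ and on its behavior in the complex plane. With several factors, the Riccati equation usually has no explicit solution, and its components can explode together and feed back into each other.

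The closest earlier results are the following.

- Gulisashvili and Stein (2010) and Friz, Gerhold, Gulisashvili and Sturm (2011) find the exact asymptotics in the Heston model. The latter suggest that their analysis should carry over to general affine stochastic volatility models.
- Deuschel, Friz, Jacquier and Violante (2014) obtain an expansion of the same type in the Stein–Stein model.
- Glasserman and Kim (2010) distinguish Gaussian from exponential tails for mean-reverting affine diffusions on $\mathbb R_{\ge0}^m\times\mathbb R^n$.
- Jena, Kim and Xing (2012) find the leading blow-up rate in the time variable on that state space, assuming a triangular drift.
- del Baño Rollin, Ferreiro-Castilla and Utzet (2009) use the explicit Heston transform, and Lucic's theorem on its singularities, to write the Heston law as an infinite convolution.

We treat these questions in any dimension, on any closed convex state space and for any admissible drift. Section 2 states the two main results.

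- Theorem 2.3 represents $\kappa$ as the Stieltjes transform of a positive measure. It holds for all diffusions and for a large class of jumps.
- Theorem 2.5 identifies the singularity at $u^*$ and the exact tail of an affine diffusion. The form known from the Heston model turns out to be universal.

Section 3 contains applications and examples. Sections 4 and 5 contain the proofs.

## 2. Definitions and main results

### 2.1. Affine processes

Let $D\subset\mathbb R^d$ be closed and convex with nonempty interior $D^\circ$. Let $X$ be a conservative affine process on $D$ in the sense of Keller-Ressel and Mayerhofer (2015), with diffusion matrix $a(x)$ and jump kernel $K(x,\cdot)$. We call $X$ an *affine diffusion* if $K=0$.

**Definition 2.1.** The process $X$ has *completely monotone jumps* if
$$K(x,\cdot)=\int\!\!\int_0^\infty \delta_{sv}(\cdot)\,e^{-s}\,ds\,\Pi(x,dv).$$
Here $\Pi(x,\cdot)$ is a nonnegative measure which is affine in $x\in D$, is carried by a fixed bounded subset of the recession cone of $D$, and integrates $|v|^2$.

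This includes all diffusions. It also includes double exponential, variance gamma, normal inverse Gaussian and tempered stable jumps with state-dependent intensities. We assume Definition 2.1 throughout, and write $b(x)$ for the drift when all jumps are compensated.

Let $V$ be the space of affine functions on $\mathbb R^d$, and put
$$V_+=\{f\in V:f\ge0\text{ on }D\},\qquad W=V_+-V_+ .$$
The cone $V_+$ is closed and contains no line. We write $\preceq$ for its order and $V_+^*$ for its dual cone. Define
$$Lf=\langle b(\cdot),\nabla f\rangle,\qquad f\circ g=M_fg=\tfrac12\langle\nabla f,a(\cdot)\nabla g\rangle .$$
Then $f^2:=f\circ f\in V_+$, and hence $V\circ V\subset W$. The Riccati system becomes a single equation in $V$:
$$f'=\mathcal R(f):=Lf+f^2+\int\frac{(\partial_vf)^2}{1-\partial_vf}\,\Pi(\cdot,dv).\tag{2.1}$$
The integrand is read as $+\infty$ where $\partial_vf\ge1$.

**Theorem 2.2** [Keller-Ressel and Mayerhofer (2015), Theorem 2.14 and Proposition 2.17]. *Let $f_0\in V$. If $\mathbb E^x[e^{f_0(X_T)}]<\infty$ for some $x\in D^\circ$, then (2.1) has a $C^1$ solution on $[0,T]$ with $f(0)=f_0$ and*
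$$\mathbb E^x[e^{f_0(X_t)}]=e^{f(t)(x)},\qquad x\in D,\ t\le T.$$
*Conversely, this formula holds for every solution on $[0,T]$ that stays in the interior of the domain of $\mathcal R$.*

### 2.2. The spectral representation

**Theorem 2.3 (Spectral representation).** *Let $X$ have completely monotone jumps, and let $\theta\in V$, $T>0$ and $x\in D$. There is a finite measure $\rho\ge0$ on $\mathbb R$ with compact support such that*
$$\kappa(u)=u\,\mathbb E^x[Y]+u^2\int\frac{\rho(dz)}{1-zu}\tag{2.2}$$
*whenever $zu<1$ on $\operatorname{supp}\rho$. In particular, $\kappa$ continues analytically to $\mathbb C\setminus\mathbb R$. Moreover:*

(a) *$Y$ is infinitely divisible, and its Lévy density is completely monotone in $|y|$ on each half-line.*

(b) *If $u^*<\infty$, then $y^{-1}\log\mathbb P^x(Y>y)\to-u^*$ as $y\to\infty$.*

(c) *If $u^*=\infty$, then $\mathbb P^x(Y-\mathbb E^x[Y]>y)\le\exp(-y^2/(2\operatorname{Var}Y))$ for all $y>0$.*

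Laws of this type were studied by Bondesson (1981) and Rogers (1983). On $\mathbb R_{\ge0}^m\times\mathbb R^n$, infinite divisibility is known from Duffie, Filipović and Schachermayer (2003). On other state spaces $X_T$ itself need not be infinitely divisible, as Wishart processes show, but by (a) all its one-dimensional projections are.

### 2.3. Moment explosions and tails

Let $X$ be an affine diffusion. By Theorem 2.2, the critical moment is the same for all $x\in D^\circ$. We denote it by $u_+(T)$.

**Assumption 2.4.** Either

(i) $D$ is a polyhedron, or

(ii) every $q\in V_+$ with $q\circ q=0$ is constant.

Condition (i) covers all affine diffusions on $\mathbb R_{\ge0}^m\times\mathbb R^n$. Condition (ii) covers Wishart models on $S_m^+\times\mathbb R^n$ with invertible diffusion parameter $\alpha$ and arbitrary admissible drift.

**Theorem 2.5 (Exact tails).** *Let $X$ be an affine diffusion and $\theta\in V$. There is a Lebesgue null set $\mathcal N\subset(0,\infty)$, which is empty under Assumption 2.4, with the following property. If $T\notin\mathcal N$ and $u^*=u_+(T)<\infty$, then there are $A,\gamma,B\in V$, with $A>0$ on $D^\circ$, such that:*

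(a) *For every $x\in D$, as $\varepsilon\downarrow0$,*
$$\kappa(u^*-\varepsilon)=\frac{A(x)}{\varepsilon}+\gamma(x)\log\frac1\varepsilon+B(x)+O(\varepsilon^{1/2}).\tag{2.3}$$

(b) *If $A(x)>0$, then as $y\to\infty$, with $A,\gamma,B$ evaluated at $x$,*
$$\mathbb P^x(Y>y)\sim\frac{e^{B}A^{1/4-\gamma/2}}{2\sqrt\pi\,u^*}\;y^{\gamma/2-3/4}\exp\bigl(-u^*y+2\sqrt{Ay}\bigr).\tag{2.4}$$

Left tails follow on replacing $\theta$ by $-\theta$. Example 3.3 shows that $\mathcal N$ cannot be dropped in general. The restriction to diffusions is also needed, since a gamma process violates (2.4).

## 3. Applications in mathematical finance

### 3.1. Implied volatility

Let $S=e^{\theta(X)}$ be a forward price with $\mathbb E^x[S_T]=1$. Let $v(k)$ be $\sqrt T$ times the implied volatility at log-strike $k$. For $1<u^*<\infty$ put
$$\beta=\sqrt2\bigl(\sqrt{u^*}-\sqrt{u^*-1}\bigr),\qquad \varpi=(u^*-1)^{-1/2}-(u^*)^{-1/2}.$$

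**Corollary 3.1.** *In the setting of Theorem 2.3, $v(k)\sim\beta\sqrt k$ as $k\to\infty$, so that Lee's formula holds as a limit. In the setting of Theorem 2.5(b),*
$$v(k)=\beta\sqrt k+\varpi\sqrt{2A}+\frac{\varpi(2\gamma-1)}{4\sqrt2}\,\frac{\log k}{\sqrt k}+O(k^{-1/2}).$$

*Proof.* The call price is $\int_k^\infty e^y\,\mathbb P^x(Y>y)\,dy$. Write it as $k^{-1/2}e^{-\ell(k)}$. Theorem 2.3(b) gives $\ell(k)\sim(u^*-1)k$. In this regime, inverting the Black–Scholes formula gives
$$v(k)=\sqrt{2(\ell+k)}-\sqrt{2\ell}+O(k^{-1/2});$$
see Gao and Lee (2014). Under (2.4), we have $\ell=(u^*-1)k-2\sqrt{Ak}+(\frac14-\frac\gamma2)\log k+O(1)$. Expand the square roots. ∎

### 3.2. Integrated functionals

Adjoining the coordinate $\int_0^tr(X_s)\,ds$, where $r\in V$, gives an affine process on $D\times\mathbb R$. This preserves Definition 2.1 and Assumption 2.4. Both theorems therefore apply to integrated variance, accumulated short rates and discounted log-prices.

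### 3.3. Examples

**Example 3.2.** On $\mathbb R_{\ge0}^m\times\mathbb R^n$, let the nonnegative factors satisfy
$$dX^i=\Bigl(b_i+\sum_j\beta_{ij}X^j\Bigr)dt+\sigma_i\sqrt{X^i}\,dW^i .$$
Suppose that only the $i$th Riccati component has a pole. Then Remark 5.5 gives
$$\gamma(x)=\frac2{\sigma_i^2}\Bigl(b_i+\sum_{j\ne i}\beta_{ij}x_j\Bigr).$$
For $m=1$ this is the exponent of Friz et al. (2011). For $m>1$ the power of $y$ in (2.4) depends on the current values of the other factors.

**Example 3.3 (An exceptional maturity).** Take the Wishart process on $S_2^+$ with $\alpha=\operatorname{diag}(1,0)$ and drift $I+Mx+xM^\top$, where $Me_1=e_2$ and $Me_2=0$. It exists by Cuchiero, Filipović, Mayerhofer and Teichmann (2011). Its Riccati system is
$$\psi'=2\psi\alpha\psi+M^\top\psi+\psi M,\qquad \phi'=\operatorname{tr}\psi .$$
Let $T=1$ and $\tau=1-t$. The inverse $\sigma=\psi^{-1}$ obeys the linear equation $\partial_\tau\sigma=2\alpha+M\sigma+\sigma M^\top$. One solution is
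$$\sigma(\tau)=\begin{pmatrix}1+2\tau&\tau+\tau^2\\ \tau+\tau^2&\tau^2+\frac23\tau^3\end{pmatrix},\qquad\det\sigma(\tau)=\frac{2\tau^3+\tau^4}3 .$$
Take $\theta(x)=\operatorname{tr}(\sigma(1)^{-1}x)$, so that $u^*=1$. Passing to $u=1-\varepsilon$ adds to $\sigma$ a positive definite matrix of exact order $\varepsilon$. Hence $\operatorname{tr}\psi\asymp(\tau^3+\varepsilon)^{-1}$ and $\phi(1,u)\asymp\varepsilon^{-2/3}$, while $\psi(1,u)$ is rational in $u$. Thus (2.3) fails.

## 4. Proofs for the spectral representation

We use Nagumo's theorem repeatedly. It says that a closed convex set is forward invariant under a locally Lipschitz vector field if the field pairs nonnegatively with every inner normal at every boundary point.

### 4.1. Invariance and algebraic structure

Put $L_nf=Lf-\int_{|v|>1/n}\partial_vf\,\Pi(\cdot,dv)$. For diffusions, $L_n=L$.

**Lemma 4.1.** *We have $e^{sL_n}V_+\subset V_+$ for $s\ge0$, and $e^{sM_g}V_+=V_+$ for $g\in V$ and $s\in\mathbb R$. Consequently,*
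$$\xi\in V_+^*,\ q\in V_+,\ \xi(q)=0\quad\Longrightarrow\quad \xi(L_nq)\ge0\ \text{ and }\ \xi(g\circ q)=0\ \text{ for all }g\in V.\tag{4.1}$$

*Proof.* Let $q\in V_+$ vanish at $x\in D$, and let $\lambda>0$. The function $t\mapsto\mathbb E^x[e^{-\lambda q(X_t)}]$ is maximal at $t=0$. Theorem 2.2 therefore gives $\mathcal R(-\lambda q)(x)\le0$, that is,
$$\lambda\,q^2(x)+\int\frac{\lambda(\partial_vq)^2}{1+\lambda\partial_vq}\,\Pi(x,dv)\le Lq(x).$$
Here $\partial_vq\ge0$. Letting $\lambda\to\infty$ gives $a(x)\nabla q=0$ and $L_nq(x)\ge0$. By Nagumo's theorem, the affine vector fields corresponding to $L_n$ and $\pm M_g$ preserve $D$. This proves the first claims. Differentiation at $s=0$ gives (4.1). ∎

Let $\mathfrak a\subset\operatorname{End}(W)$ be the Lie algebra of the linear automorphism group of $V_+$. Let $\mathfrak g$ consist of the polynomial vector fields $Z$ on $W$ of degree at most two such that $DZ(w)\in\mathfrak a$ for all $w$.

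The next lemma belongs to the classical theory of tube domains; see Kaup, Matsushima and Ochiai (1970) and Satake (1980), Chapter V. We include a direct proof. For the role of Jordan algebras when $D$ is a symmetric cone, see Cuchiero, Keller-Ressel, Mayerhofer and Teichmann (2016).

**Lemma 4.2.** *The space $\mathfrak g$ is a Lie algebra, and $(W,\circ)$ is a Jordan algebra.*

*Proof.* For $y$ in the interior of $V_+$ relative to $W$, let $\Phi(y)=\log\int e^{-\xi(y)}d\xi$, where the integral is over the dual cone in $W^*$. Its Hessian is positive definite. A change of variables gives $D\Phi(y)[Hy]=-\operatorname{tr}H$ for $H\in\mathfrak a$.

Let $\Gamma:W\times W\to W$ be symmetric and bilinear with $\Gamma(v,\cdot)\in\mathfrak a$ for all $v$. Put $t_\Gamma(v)=\operatorname{tr}\Gamma(v,\cdot)$. Differentiate $D\Phi(y)[\Gamma(v,y)]=-t_\Gamma(v)$ in $y$ in the direction $h$, and then set $v=y$. This gives
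$$D^2\Phi(y)[\Gamma(y,y),h]=t_\Gamma(h).$$
Hence $t_\Gamma=0$ forces $\Gamma=0$. Also, $t_\Gamma(\tilde\Gamma(y,y))=t_{\tilde\Gamma}(\Gamma(y,y))$ for any two such maps.

The derivative of a bracket of elements of $\mathfrak g$ takes values in $\mathfrak a$, by the product rule. The bracket of the fields $\Gamma(y,y)$ and $\tilde\Gamma(y,y)$ is a cubic field $\Theta(y,y,y)$ with $\Theta$ symmetric. Its divergence is $2t_{\tilde\Gamma}(\Gamma(y,y))-2t_\Gamma(\tilde\Gamma(y,y))=0$. By polarization, each $\Theta(v,\cdot,\cdot)$ is a map of the above kind with zero trace. Thus $\Theta=0$, and $\mathfrak g$ is a Lie algebra.

In particular, the field $w^2$ commutes with its bracket with $M_v$, which is $2w\circ(v\circ w)-v\circ w^2$. Written out for all $v\in W$, this says
$$M_{w^2}M_w+2M_wM_{w^2}=M_{w^3}+2M_w^3 .$$
Applying it to $w$ gives $w^2\circ w^2=w\circ w^3$. The derivative of the latter identity is
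$$4M_{w^2}M_w=M_{w^3}+M_wM_{w^2}+2M_w^3 .$$
The two displays imply the Jordan identity $M_{w^2}M_w=M_wM_{w^2}$. ∎

### 4.2. The quadratic flow in complex time

Let $\mathbb C_+$ be the open upper half-plane and $\mathcal T=V+iV_+$.

**Lemma 4.3.** *For $\zeta_0\in\mathcal T$ and $s\in\mathbb C_+$, the solution of $\zeta'=s\zeta^2$, $\zeta(0)=\zeta_0$, exists for all positive times and stays in $\mathcal T$.*

We denote its value at time one by $\Psi_s(\zeta_0)$.

*Proof.* The inner normals of $\mathcal T$ at $\zeta=f+iq$ are the maps $\xi(\operatorname{Im}\,\cdot)$ with $\xi\in V_+^*$ and $\xi(q)=0$. By (4.1),
$$\xi(\operatorname{Im}(s\zeta^2))=\operatorname{Im}s\cdot\xi(f^2)\ge0 .$$
So the solution stays in $\mathcal T$ as long as it exists.

Write $\zeta_0=f+w_0$ with $f\in V$ and $w_0\in W_{\mathbb C}$. The field $Q(w)=(f+w)^2$ lies in $\mathfrak g$. Let $w(s)$ be its local complex-time trajectory from $w_0$, and let $J(s)$ be the Jacobian of the flow at $w_0$. For $Z\in\mathfrak g$,
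$$J(s)^{-1}Z(w(s))=(e^{s\operatorname{ad}Q}Z)(w_0).$$
The right side is entire in $s$, because $\dim\mathfrak g<\infty$. Taking constant fields and $Z(w)=w$, we see that $J^{-1}$ and $J^{-1}w$ are entire. Hence $w$ extends meromorphically to $\mathbb C$.

On rays in $\mathbb C_+$ that avoid the poles, $\operatorname{Im}w\in V_+$ by the first paragraph. Such rays are dense. Thus, for each $\xi\in V_+^*$, the meromorphic function $\xi(w)$ has nonnegative imaginary part on $\mathbb C_+$, and so has no pole there. Since $V_+^*$ spans $V^*$, the lemma follows. ∎

### 4.3. Proof of Theorem 2.3

Let $f(t,u)$ solve (2.1) with $f(0,u)=u\theta$. Then $w=f/u$ satisfies
$$w'=Lw+uw^2+\int\frac{u(\partial_vw)^2}{1-u\partial_vw}\,\Pi(\cdot,dv),\qquad w(0)=\theta .$$
Let $w_n$ solve the same equation with the integral restricted to $|v|>1/n$. On bounded sets, the nonlinear terms and their Lipschitz constants are $O(|u|)$, uniformly in $n$. So there is $r>0$ such that, for complex $|u|<r$, all these solutions exist on $[0,T]$, are holomorphic in $u$, and satisfy $w_n\to w$.

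The equation for $w_n$ can be written as
$$w_n'=L_nw_n+uw_n^2+J_n(u,w_n),\qquad J_n(u,w)=\int_{|v|>1/n}\frac{\partial_vw}{1-u\partial_vw}\,\Pi(\cdot,dv).$$
Let $u\in\mathbb C_+$ and $w\in\mathcal T$. Then $z=\partial_vw$ has $\operatorname{Im}z\ge0$. Hence $z/(1-uz)=(z^{-1}-u)^{-1}$ has nonnegative imaginary part and modulus at most $1/\operatorname{Im}u$. So $J_n(u,w)\in\mathcal T$. By Lemmas 4.1 and 4.3, the map
$$w\longmapsto e^{hL_n}\Psi_{hu}\bigl(w+hJ_n(u,w)\bigr),\qquad h=T/N,$$
preserves $\mathcal T$. Its $N$th iterate at $\theta$ is a holomorphic function of $u\in\mathbb C_+$.

This map is a consistent one-step scheme for $w_n$. The iterates therefore converge to $w_n(T,u)$ for $u\in\mathbb C_+$ with $|u|<r$. Holomorphic functions with nonnegative imaginary part form a normal family. Letting $N\to\infty$ and then $n\to\infty$, Vitali's theorem shows that $w(T,\cdot)$ extends to a holomorphic map $\mathbb C_+\to\mathcal T$.

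Thus, for $\xi\in V_+^*$, the function $\xi(w(T,\cdot))$ is a Pick function that is real and analytic on $(-r,r)$. Nevanlinna's representation [Donoghue (1974), Chapter II] gives a finite measure $\rho_{T,\xi}\ge0$ on $[-1/r,1/r]$ with
$$\xi(f(T,u))=u\,\xi(e^{TL}\theta)+u^2\int\frac{\rho_{T,\xi}(dz)}{1-zu}.\tag{4.2}$$
Let $\xi$ be evaluation at $x$. By Theorem 2.2, we obtain (2.2) near $u=0$.

For $z\neq0$,
$$\frac{u^2}{1-zu}=z^{-2}\Bigl(\frac1{1-zu}-1-zu\Bigr).$$
This is the cumulant function of a centered compound Poisson variable whose jumps are $z$ times standard exponential variables. The value $z=0$ gives a Gaussian variable. A moment generating function that is finite near zero determines the law. Hence $Y$ is infinitely divisible, with Lévy density
$$y\longmapsto\int_{zy>0}|z|^{-3}e^{-y/z}\rho(dz).$$
This proves (a), and (2.2) on the stated range. It also shows that $1/u^*=\max(\{0\}\cup\operatorname{supp}\rho)$.

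The upper bound in (b) is Chernoff's bound. For each $\delta>0$, the variable $Y$ has a nonzero independent compound Poisson summand whose jumps are exponential with rates at most $u^*+\delta$. This gives the lower bound. If $u^*=\infty$, then $\rho$ is carried by $(-\infty,0]$. Since $2\rho(\mathbb R)=\operatorname{Var}Y$, Chernoff's bound gives (c). ∎

## 5. Proofs for moment explosions and tails

From now on $X$ is a diffusion. Constants $C$ may change from line to line. Put $\theta_t=e^{tL}\theta$ and $g=f-u\theta_t$. Then $g(0)=0$ and
$$g'=Lg+f^2=\mathcal Lg+p+g^2,\qquad \mathcal L=L+2uM_{\theta_t},\quad p=u^2\theta_t^2 .\tag{5.1}$$
For real $u$ we have $g\in V_+$, by variation of constants. For $u\ge0$, the solution exists on $[0,t]$ if and only if $u<u_+(t)$. This follows from Theorem 2.2 and the openness of the domain of a flow.

Since $g(t,\cdot)$ is real analytic on $[0,u_+(t))$, Stieltjes inversion in (4.2) shows that
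$$\xi(g(t,u))=u^2\int_{z\le1/u_+(t)}\frac{\rho_{t,\xi}(dz)}{1-zu},\qquad 0\le u<u_+(t),\ \xi\in V_+^*.\tag{5.2}$$
The total mass $\frac12\xi(\partial_u^2g(t,0))$ is locally bounded in $t$. For $t$ in a bounded set we obtain
$$|g(t,u)|\le\frac{Cu^2}{1-u/u_+(t)},\qquad \partial_u\frac{\xi(g)}u=\int\frac{\rho_{t,\xi}(dz)}{(1-zu)^2}\ge\frac{\xi(g)^2}{Cu^4}.\tag{5.3}$$
The second inequality is Cauchy–Schwarz.

Let $\nu$ be evaluation at a fixed point of $D^\circ$. Then $|q|\le C\nu(q)$ on $V_+$.

### 5.1. Idempotents

We use the following standard facts on Jordan algebras; see Faraut and Korányi (1994) and McCrimmon (2004). An idempotent $c\in W$ splits $W$ into the eigenspaces $W_1,W_{1/2},W_0$ of $M_c$, with projections $\pi_j=\pi_j^c$. The spaces $W_1$ and $W_0$ are subalgebras, and
$$W_1\circ W_0=0,\qquad (W_1+W_0)\circ W_{1/2}\subset W_{1/2},\qquad W_{1/2}\circ W_{1/2}\subset W_1+W_0 .$$
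If $\sigma$ is invertible in $W_1$, then $4\sigma^{-1}\circ(\sigma\circ h)=h$ for $h\in W_{1/2}$. The derivative of inversion at $\sigma^{-1}$ is $-P(\sigma)$, where $P(\sigma)=2M_\sigma^2-M_{\sigma^2}$. If $c'\in W_1$ is an idempotent, then $\pi_1^{c'}\pi_1^c=\pi_1^{c'}$.

In our setting, $\pi_1=\lim_{s\to\infty}e^{s(M_c-1)}$ and $\pi_0=\lim_{s\to\infty}e^{-sM_c}$ preserve $V_+$. Moreover, $W_1$ is formally real. Indeed, if a sum of squares vanishes, so does each square. If $w\in W_1$ and $w^2=0$, then $c+2sw=(c+sw)^2\in V_+$ for all real $s$, so $w=0$.

Thus $W_1$ is a Euclidean Jordan algebra with unit $c$. Its idempotents form a bounded set, and each of its elements is a real combination of orthogonal idempotents with sum $c$.

Define
$$\mathcal S=\{\xi\in W^*:\ \xi\ge0\text{ on }V_+,\ \xi(w)^2\le\xi(w^2)\text{ for all }w\in W\},\qquad\lambda(w)=\max_{\xi\in\mathcal S}\xi(w).$$
The set $\mathcal S$ is compact and convex, and contains $0$. For an idempotent $c\ne0$ put $\xi_c=\nu\pi_1^c/\nu(c)$. Then $\xi_c(w)=\xi_c(c\circ w)$ and $\xi_c(c)=1$. So $\xi_c\in\mathcal S$ by the Cauchy–Schwarz inequality.

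**Lemma 5.1.** *Every $q\in V_+$ can be written as $q=q_0+\sum_i\lambda_ic_i$. Here $\lambda_i>0$, the $c_i$ are nonzero orthogonal idempotents, $q_0\in V_+$ and $q_0\circ V=0$. Moreover, $q^2\preceq\lambda(q)q$.*

*Proof.* Jordan algebras are power associative, so $\Psi_s(q)=(1-sM_q)^{-1}q$. This real rational function maps $\mathbb C_+$ into $\mathcal T$. Hence
$$\Psi_s(q)=q_0+sq_1+\sum_i\frac{c_i}{s_i-s},$$
with distinct real $s_i\ne0$, $q_1\in V_+$ and $c_i\in V_+\setminus\{0\}$.

By (4.1), the backward flow $\zeta'=-\zeta^2$ stays in $V_+$. This excludes negative poles. Letting $s\to-\infty$ then gives $q_1=0$ and $q_0\in V_+$.

Comparing double poles and values at infinity in $\partial_s\Psi_s=\Psi_s^2$ gives $c_i^2=c_i$ and $q_0^2=0$. Cauchy–Schwarz for the forms $\xi(f\circ g)$, $\xi\in V_+^*$, yields $q_0\circ V=0$. Taking residues in $(1-sM_q)\Psi_s(q)=q$ gives $q\circ c_i=\lambda_ic_i$ with $\lambda_i=1/s_i$. The $c_i$ lie in the associative algebra generated by $q$, so they are orthogonal. Finally, $q^2=\sum\lambda_i^2c_i$ and $\lambda_i=\xi_{c_i}(q)\le\lambda(q)$. ∎

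### 5.2. Regular explosions

Call $T$ *regular* if $u^*=u_+(T)<\infty$ and $g(\cdot,u^*)$ exists on $[0,T)$ with
$$|g(t,u^*)|\le\frac C{T-t}.$$

**Proposition 5.2.** *Under Assumption 2.4, every $T$ with $u_+(T)<\infty$ is regular.*

*Proof.* We first show that
$$\xi(Lq)\ge-C\lambda(q),\qquad\xi\in\mathcal S,\ q\in V_+ .\tag{5.4}$$

In case (i), the cone $V_+$ is polyhedral. Apply (4.1) to its finitely many extreme rays and facets. This gives $(L+C)V_+\subset V_+$ for large $C$, and hence (5.4).

In case (ii), decompose a relative interior point of $V_+$ as $y=y_0+\sum\lambda_ic_i$. Then $y_0$ is constant. Take the Peirce decomposition of $c=\sum c_i$, so that $\pi_0y=y_0$. Let $\varphi\in W^*$ be nonnegative on $V_+$, with $\varphi(1)=0$. Every $q\in V_+$ is dominated by a multiple of $y$, so $\varphi\pi_0=0$. For $h\in W_{1/2}$ it follows that
$$\varphi(h)=\lim_{s\to\infty}e^{s/2}\varphi\bigl(e^{-sM_c}(c+h)^2\bigr)\ge0 .$$
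The same holds for $-h$, so $\varphi=\varphi\pi_1$.

Every $\xi\in\mathcal S$ satisfies $\xi(1)=0$. We may therefore take $\varphi=\xi e^{sL}$ and differentiate, which gives $\xi(Lq)=\xi(L\pi_1q)$. The eigenvalues of $\pi_1q$ in $W_1$ are of the form $\xi_{c'}(q)\in[0,\lambda(q)]$. Hence $|\pi_1q|\le C\lambda(q)$, and (5.4) follows.

Now let $0<u<u^*$ and $\lambda(t)=\lambda(g(t,u))$. For a maximizing $\xi\in\mathcal S$,
$$\xi(f^2)^{1/2}\ge\xi(g^2)^{1/2}-C\ge\lambda-C .$$
With (5.1) and (5.4), this gives $\lambda'\ge\lambda^2-C\lambda$ almost everywhere. Since $\lambda$ is finite on $[0,T]$, we get $\lambda(t)\le C+(T-t)^{-1}$. By Lemma 5.1,
$$\nu(g)'\le\bigl(C+(T-t)^{-1}\bigr)\nu(g)+C .$$
Thus $\nu(g)\le C/(T-t)$, uniformly in $u<u^*$. Let $u\uparrow u^*$. ∎

For the rest of this subsection and the next, fix a regular $T$ and put $\tau=T-t$. The rescaling in the following proof is the one used by Jena, Kim and Xing (2012).

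**Lemma 5.3.** *There is an idempotent $c\ne0$ such that $g(T-\tau,u^*)=c/\tau+O(\tau^{-1/8})$.*

*Proof.* Put $s=-\log\tau$, $G=\tau g$ and $\eta=G^2-G$. Then $G$ is bounded and $\partial_sG=\eta+O(e^{-s})$. Writing $G=q_0+\sum\lambda_ic_i$, we have
$$\eta=-q_0+\sum\lambda_i(\lambda_i-1)c_i,\qquad G\circ\eta-\eta=q_0+\sum\lambda_i(\lambda_i-1)^2c_i .$$
So Cauchy–Schwarz gives $|\eta|^2\le C\nu(G\circ\eta-\eta)$. On the other hand,
$$\partial_s\,\nu(G^2/2-G)=\nu(G\circ\eta-\eta)+O(e^{-s}).$$
Hence $\eta$ is square integrable. Being Lipschitz, it tends to zero.

Put $\eta_+=G\circ\eta$ and $\eta_-=\eta-\eta_+$. Power associativity gives
$$\partial_s\eta_\pm=\pm(\eta_\pm+3\eta^2)+O(e^{-s}).$$
Integrate the equation for $\eta_-$ forward and the one for $\eta_+$ backward. Given $\delta>0$, we obtain for large $s_0$ and all $s\ge s_0$
$$|\eta(s)|\le C_{s_0}e^{-7s/8}+\delta\int_{s_0}^\infty e^{-|s-s'|}|\eta(s')|\,ds' .$$
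For small $\delta$, the integral operator is a contraction both in the supremum norm and in the norm with weight $e^{7s/8}$. Iteration gives $\eta=O(e^{-7s/8})$. So $G$ converges at this rate to an idempotent $c$.

If $c=0$, then $|g|$ is integrable on $[0,T)$. It is then bounded, by (5.1) and Gronwall's inequality. This contradicts $u^*=u_+(T)$. ∎

### 5.3. The singularity at the critical moment

**Proposition 5.4.** *There are a positive definite $\mu\in W_1$ and $\gamma,B_0\in W$ such that, as $\varepsilon\downarrow0$,*
$$g(T,u^*-\varepsilon)=\frac{\mu^{-1}}\varepsilon+\gamma\log\frac1\varepsilon+B_0+O(\varepsilon^{1/2}).$$

*Proof.* We allow complex $\varepsilon=u^*-u$ and work in $W_{\mathbb C}$. Put $r=\tau+|\varepsilon|$.

*Step 1: Coordinates.* Write $g=\sigma^{-1}+h+k$ according to the Peirce decomposition of $c$. Put $m=2\sigma\circ h$, so that $h=2\sigma^{-1}\circ m$. With $E=\mathcal Lg+p$, equation (5.1) becomes
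$$\begin{aligned}
\partial_\tau\sigma&=c+F_1,& F_1&=P(\sigma)\pi_1(h^2+E),\\
\partial_\tau m&=F_0,& F_0&=2F_1\circ h-2\sigma\circ(2k\circ h+\pi_{1/2}E),\\
\partial_\tau k&=F_{-1},& F_{-1}&=-k^2-\pi_0(h^2+E).
\end{aligned}$$
For $Z=(\sigma,m,k)$ put
$$\|Z\|_\tau=\max\bigl(|\sigma|/(\delta\tau),\ \tau^{-3/4}|m|,\ \tau^{1/4}|k|\bigr).$$
Here $\delta$ is so small that $|\sigma-\tau c|\le\delta\tau$ implies $|\sigma^{-1}|\le C/\tau$.

On the set where $\|Z-(\tau c,0,0)\|_\tau\le1$ and $|\varepsilon|\le1$, the functions $F_j$ are holomorphic in $(Z,\varepsilon)$ and satisfy $F_j=O(\tau^j)$. In particular, $F=(F_1,F_0,F_{-1})$ satisfies $\|F\|_\tau\le C\tau^{-3/4}$. By Cauchy's estimates, the same bounds hold for the Lipschitz constants on the set of half this size, with respect to $\|\cdot\|_\tau$ and $|\varepsilon|$.

*Step 2: The region $\tau\ge\Lambda|\varepsilon|$.* By Lemma 5.3, there is $\tau_0>0$ such that $\|Z(\tau,0)-(\tau c,0,0)\|_\tau\le\frac14$ for $\tau\le\tau_0$. Put
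$$N(\tau)=\tau\|Z(\tau,\varepsilon)-Z(\tau,0)\|_\tau .$$
Then $N(\tau_0)\le C|\varepsilon|$ for small $\varepsilon$. The norms $\tau\|\cdot\|_\tau$ increase with $\tau$. So, as long as $N(s)\le s/4$ on $[\tau,\tau_0]$,
$$N(\tau)\le C|\varepsilon|+C\int_\tau^{\tau_0}s^{-3/4}\bigl(N(s)+|\varepsilon|\bigr)\,ds .$$
Gronwall's inequality gives $N\le C|\varepsilon|$. For a large constant $\Lambda$, the solution therefore exists and obeys this bound for $\Lambda|\varepsilon|\le\tau\le\tau_0$.

Put $\Delta(\tau,\varepsilon)=\sigma(\tau,\varepsilon)-\sigma(\tau,0)$. We have $|\Delta|\le C|\varepsilon|$, and the Lipschitz bound for $F_1$ gives $|\partial_\tau\Delta|\le C|\varepsilon|$. Hence $\partial_\varepsilon\sigma(\tau,0)=\mu+O(\tau)$ for some real $\mu\in W_1$. The Schwarz lemma gives
$$\Delta=\varepsilon\,\partial_\varepsilon\sigma(\tau,0)+O(|\varepsilon|^2/\tau).$$
Apply this at $\tau'=\max(\tau,|\varepsilon|^{1/2})$, and move from $\tau'$ to $\tau$ using the bound on $\partial_\tau\Delta$. Since $\sigma(\tau,0)=\tau c+O(\tau^2)$, we obtain in this region
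$$\sigma=\sigma_0+O(r^{3/2}),\qquad m=O(r^{3/4}),\qquad k=O(r^{-1/4}),\qquad\text{where }\sigma_0=\tau c+\varepsilon\mu .\tag{5.5}$$

*Step 3: Positivity of $\mu$.* Write $\mu=\sum\mu_jc_j$ with nonzero orthogonal idempotents summing to $c$. Take $\xi=\xi_{c_j}$, so that $\xi=\xi\pi_1$. At $u=u^*$, as $\tau\downarrow0$,
$$\xi(g)\sim\tau^{-1},\qquad\partial_u\xi(g)=\xi\bigl(P(\sigma^{-1})\partial_\varepsilon\sigma\bigr)=(\mu_j+o(1))\,\tau^{-2}.$$
The second inequality in (5.3) forces $\mu_j>0$.

*Step 4: The region $\tau\le\Lambda|\varepsilon|$.* Let $\operatorname{Re}\varepsilon>0$. By Step 3, $|\sigma_0^{-1}|\le C/r$. As long as (5.5) holds with enlarged constants, we have $F_j=O(|\varepsilon|^j)$. Over an interval of length $\Lambda|\varepsilon|$, the variables $\sigma-\sigma_0$, $m$ and $k$ therefore change by $O(|\varepsilon|^2)$, $O(|\varepsilon|)$ and $O(1)$. These changes are of lower order than the bounds in (5.5). So for small $\varepsilon$ the solution continues to $\tau=0$.

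Enlarging $\Lambda$ if necessary, we conclude that (5.5) and $|\sigma_0^{-1}|\le C/r$ hold for $0\le\tau\le\tau_0$ and $\varepsilon$ in
$$\Omega_\tau=\{|\varepsilon|<\varepsilon_0:\ \operatorname{Re}\varepsilon>0\text{ or }\Lambda|\varepsilon|<\tau\}.$$
The solution is holomorphic in $\varepsilon$ there.

*Step 5: Expansion.* Let $\mathcal L_*$ be the value of $\mathcal L$ at $(T,u^*)$. By (5.5), $E=\mathcal L_*\sigma_0^{-1}+O(r^{-1/2})$ and $h=O(r^{-1/4})$. Hence, along the solution, $F_j=H_j+O(r^{j+1/2})$, where
$$H_1=P(\sigma_0)\pi_1\mathcal L_*\sigma_0^{-1},\qquad H_0=-2\sigma_0\circ\pi_{1/2}\mathcal L_*\sigma_0^{-1},\qquad H_{-1}=-\pi_0\mathcal L_*\sigma_0^{-1}.$$
The function $H_j$ is homogeneous of degree $j$ in $(\tau,\varepsilon)$. It is smooth on the closed positive quadrant away from the origin.

For real $0<\varepsilon<\varepsilon_0/2$, the set $\Omega_\tau$ contains the disc of radius $r/C$ around $\varepsilon$. Cauchy's estimates give $\partial_\varepsilon^{j+2}(F_j-H_j)=O(r^{-3/2})$. Since $\partial_\varepsilon^{j+2}H_j$ is homogeneous of degree $-2$,
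$$\partial_\varepsilon^{j+2}\int_0^{\tau_0}F_j\,d\tau=\frac{\text{const}}\varepsilon+O(\varepsilon^{-1/2}).$$
Integrate $j+2$ times in $\varepsilon$. The data at $\tau_0$ are analytic in $\varepsilon$, and (5.5) identifies the lowest-order terms. At $\tau=0$ we get, with constant vectors $a_i$,
$$\begin{aligned}
\sigma&=\varepsilon\mu+\varepsilon^2(a_1\log\varepsilon+a_2)+O(\varepsilon^{5/2}),\\
m&=\varepsilon(a_3\log\varepsilon+a_4)+O(\varepsilon^{3/2}),\\
k&=a_5\log\varepsilon+a_6+O(\varepsilon^{1/2}).
\end{aligned}$$
Substituting into $g=\sigma^{-1}+2\sigma^{-1}\circ m+k$ proves the proposition. ∎

**Remark 5.5.** If $W_1=\mathbb Rc$, then $H_1$ and $H_0$ are polynomials and produce no logarithm. By (4.1), $\pi_0(\theta_T\circ c)=0$. Therefore $\gamma=\pi_0Lc$.

### 5.4. Almost every maturity is regular

Assumption 2.4 is not used in this subsection.

**Lemma 5.6.** *Let $T$ and $u$ range over bounded sets. There are constants $C,N$ such that, for $t<T$ and $0<u<u_+(T)$,*
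$$\lambda(g(t,u))\le\frac C{T-t},\qquad u_+(t)\ge u\bigl(1+C^{-1}(T-t)^N\bigr).$$

*Proof.* Choose $\omega$ in the relative interior of $\mathcal S$. Then $\lambda\le C\omega$ on $V_+$, and $\omega(f^2)\ge\frac12\omega(g)^2-C$.

For $h\in(0,1]$, $q\in V_+$ and any interval $I\subset[0,2h]$ of length $h$,
$$\omega(q)\le\frac Ch\int_I\omega(e^{sL}q)\,ds .\tag{5.6}$$
Indeed, $s\mapsto\omega(e^{hsL}q)$ solves a monic linear differential equation of fixed order, with coefficients continuous in $h\in[0,1]$. A nonzero solution cannot vanish on an interval, so (5.6) follows by compactness.

Let $w=\omega(g(t))$ and $t+2h\le T$. In
$$g(t+s)=e^{sL}g(t)+\int_0^se^{(s-s')L}f(t+s')^2\,ds',$$
both terms lie in $V_+$. The first term and (5.6) give $\int_0^h\omega(g(t+s))\,ds\ge hw/C$. Average the second term over $s\in[h,2h]$ and use (5.6) again. This yields
$$\max_{h\le s\le2h}\omega(g(t+s))\ge C^{-1}\int_0^h\omega(f(t+s)^2)\,ds\ge C^{-1}hw^2-C .$$
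Take $h=C_1/w$ with $C_1$ large. If $w$ is large, then $\omega(g)$ doubles within time $2C_1/w$. Iterating, the solution cannot survive for a time $4C_1/w$. This proves the first bound.

For the second bound, fix $y$ in the relative interior of $V_+$ and $\delta>0$. Put
$$\beta(t)=\delta\exp\int_0^t\bigl(12\lambda(g)+C_2\bigr)ds,\qquad G=(1+\beta)g+\beta y,\qquad F=(1+\delta)u\theta_t+G .$$
Then $F=(1+\beta)f+O(\beta)$. Since squares lie in $V_+$, we have, as long as $\beta\le1$,
$$F^2\preceq(1+\beta)^3f^2+C\beta y\preceq(1+7\beta)f^2+C\beta y,\qquad f^2\preceq2\lambda(g)g+Cy .$$
For large $C_2$ it follows that
$$G'-LG=(1+\beta)f^2+\beta'(g+y)-\beta Ly\succeq F^2 .$$
Let $\tilde f,\tilde g$ be the solutions with parameter $(1+\delta)u$. Then $(G-\tilde g)'\succeq(L+M_{F+\tilde f})(G-\tilde g)$. By (4.1) and Nagumo's theorem, $0\preceq\tilde g\preceq G$. So $\tilde g$ exists as long as $\beta\le1$. By the first bound, $\beta(t)\le C\delta(T-t)^{-N}$. ∎

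**Proposition 5.7.** *Almost every $T$ with $u_+(T)<\infty$ is regular.*

*Proof.* Let $T_+(u)$ be the lifetime of $g(\cdot,u)$. It is nonincreasing in $u>0$. Suppose $t=T_+(u)<\infty$. By (5.3), $g(\cdot,u')$ is bounded on $[0,t)$ for every $0<u'<u$. Hence $u_+(t)=u$. In particular, $T_+$ is injective where it is finite.

Let $U$ be the set where $T_+$ is finite and differentiable. It has full measure in $\{T_+<\infty\}$. For $u\in U$ and $t=T_+(u)$, differentiability gives $u_+(t-\tau)\ge u+\tau/C_u$ for small $\tau$. So $t$ is regular by (5.3). It remains to show that the Borel set $T_+(U)$ has full measure in $\{u_+<\infty\}$.

Apply Proposition 5.4 at such a $t$. Let $\mu_1$ be the smallest eigenvalue of $\mu$, with idempotent $c_1$. As $\varepsilon\downarrow0$, the function $\varepsilon g(t+\varepsilon s,u-\varepsilon)$ converges, for $0\le s<\mu_1$, to the solution $(\mu-sc)^{-1}$ of $\zeta'=\zeta^2$. Therefore $|T_+'(u)|\ge\mu_1$.

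By (5.2) and Proposition 5.4, the measure $\rho_{t,\xi_{c_1}}$ has an atom of mass $1/(\mu_1u^3)$ at $1/u$. For $T'>t$ and $0<u'<u_+(T')$, Lemma 5.6 thus gives
$$\frac{(u'/u)^2}{\mu_1(u-u')}\le\xi_{c_1}(g(t,u'))\le\frac C{T'-t}.$$
Consequently, with a locally uniform constant,
$$|T_+'(u)|\ge\frac{T'-t}{C\,(u-u_+(T'))}.\tag{5.7}$$

Fix $T$ such that $u_+$ is finite near $T$, and put $\Delta(h)=u_+(T-h)-u_+(T+h)$. Integrate (5.7), with $T'=T+2h$, over $u\in(u_+(T+h),u_+(T-h))$. Since $T_+$ is strictly monotone there,
$$\operatorname{Leb}\bigl(T_+(U)\cap[T-h,T+h]\bigr)\ge\frac{h\,\Delta(h)}{C\,\Delta(2h)}.$$
Lemma 5.6 gives $\Delta(h)\ge h^N/C$. Hence $\Delta(h)/\Delta(2h)$ cannot tend to zero as $h\downarrow0$. So $T_+(U)$ has positive upper density at every such $T$. Lebesgue's density theorem completes the proof. ∎

### 5.5. Proof of Theorem 2.5

Let $\mathcal N$ be the set of nonregular $T$ with $u_+(T)<\infty$. It is null by Proposition 5.7, and empty under Assumption 2.4 by Proposition 5.2. For regular $T$, Proposition 5.4 gives (a) with $A=\mu^{-1}$ and $B=B_0+u^*\theta_T$. Since $A$ is a nonzero element of $V_+$, it is positive on $D^\circ$.

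For (b), fix $x$ with $A=A(x)>0$. By (a), the measure $\rho$ in (2.2) has an atom of mass $A/(u^*)^3$ at $1/u^*$. Hence $Y=Y_1+Y_2$ in law, with independent summands, where $Y_1$ is compound Poisson with intensity $A/u^*$ and exponential jumps of rate $u^*$. The cumulant function of $Y_2$ at $u^*-\varepsilon$ is $\gamma\log(1/\varepsilon)+O(1)$.

Put $\varepsilon=\sqrt{A/y}$ and $u=u^*-\varepsilon$, and tilt the measure by $e^{uY-\kappa(u)}$. Write $\mathbb E_u$ for the tilted expectation. The summands remain independent. The quantities $\mathbb E_u[e^{\pm\varepsilon Y_2/2}]$ are bounded, so $Y_2/\sqrt y$ is tight.

Under the tilted measure, $Y_1$ has an atom of mass $e^{-A/\varepsilon}$ at zero. On $(0,\infty)$ it has the density
$$p_y(z)=e^{-A/\varepsilon-\varepsilon z}\sqrt{A/z}\;I_1(2\sqrt{Az}).$$
Now $I_1(s)\sim e^s/\sqrt{2\pi s}$ as $s\to\infty$, and $A/\varepsilon+\varepsilon z-2\sqrt{Az}=\varepsilon(\sqrt z-\sqrt y)^2$. Thus $\sup_zp_y(z)=O(y^{-3/4})$, and
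$$p_y(z)\sim\frac{A^{1/4}y^{-3/4}}{2\sqrt\pi}\qquad\text{uniformly for }|z-y|=O(\sqrt y).$$
By dominated convergence,
$$e^{uy-\kappa(u)}\,\mathbb P^x(Y>y)=\int_0^\infty e^{-uz}\,\mathbb E_u[p_y(y+z-Y_2)]\,dz+O(e^{-A/\varepsilon})\sim\frac{A^{1/4}y^{-3/4}}{2\sqrt\pi\,u^*}.$$
Finally, (a) gives
$$\kappa(u)-uy=-u^*y+2\sqrt{Ay}+\frac\gamma2\log\frac yA+B+o(1).$$
This proves (2.4). ∎
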